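\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{cor}[main]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\Tw}{\mathrm{Diff}_{\mathrm{tw}}^1(\T^2)}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\Int}{Int}

\title{\textbf{Upper envelopes and invariant foliations\\ for twist maps of the torus}}
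\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Addas-Zanata and Lazaro Aguirre proved that an area-preserving twist map of $\T^2$ with a single, irrational, vertical rotation number leaves invariant a unique foliation by uniformly Lipschitz graphs. We give a short and self-contained proof, obtained by repeatedly replacing a graph with the upper envelope of its image. The proof uses no invariant measure and applies to all non-wandering twist maps, which answers a question of those authors.

We also give a direct proof of their result that, in the area-preserving case, the map is minimal when the foliation is Lipschitz.

\medskip

\noindent\textbf{Keywords:} twist maps, vertical rotation set, invariant graphs, non-wandering maps, minimality.
\end{abstract}

\tableofcontents

\section{Introduction}

The question behind this note is the following:

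\smallskip

$\bullet$ If all orbits of a twist map of the torus climb at the same irrational speed, why must they do so along a family of graphs?

\smallskip

For a torus homeomorphism homotopic to a Dehn twist, the asymptotic vertical speeds form a compact interval, the vertical rotation set \cite{Doeff}. When it consists of one rational number, orbits stay at bounded vertical distance from the corresponding uniform motion \cite{AZTG}. When it consists of one irrational number $\alpha$, the basic example is the skew translation
\[
(x,y)\longmapsto(x+y,\ y+\alpha)\pmod{\Z^2},
\]
which permutes the horizontal circles. Addas-Zanata and Lazaro Aguirre \cite{AZLA} showed that every area-preserving twist map with such a rotation set behaves similarly: it permutes the leaves of a foliation by Lipschitz graphs.

Their proof, the only earlier one that we know of, has four stages. Bounded vertical deviations are derived from Le Calvez's theory of twist maps. The results of J\"ager \cite{Jager} and J\"ager--Tal \cite{JT} then provide an equivariant family of disjoint circloids. In the longest stage, the circloids are shown to be graphs, by decomposing the region below each of them as in Fathi \cite{Fathi} and controlling the areas of its left and right components as the circloid varies. Finally, Brouwer theory gives transitivity, from which it is deduced that the graphs fill the torus and that the foliation is unique.

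Here we work from the start with regions lying under graphs, so there are no folds to analyse. The image of such a region may overhang, and we fill in everything below it. The main observation is that filling in creates no new vertical speed, because each point on the top of the filled region is reached by a true orbit. Recurrence then shows that, for suitable limit regions, there was nothing to fill in. None of the results mentioned above is used.

\subsection{Notation and definitions}

\begin{description}
\item[(1)] We write $\T^2=\R^2/\Z^2$, and $p_1,p_2$ for the coordinate functions of $\R^2$. For $u:\R\to\R$, put $H(u):=\{(x,y):y\le u(x)\}$. A set $A\subset\R^2$ is a \emph{lower set} if $A-(0,t)\subset A$ for all $t\ge0$. Unions, interiors and closures of lower sets are lower sets.

\item[(2)] As in \cite{AZLA}, $\Tw$ consists of the $C^1$ diffeomorphisms $f$ of $\T^2$ whose lifts $\tf:\R^2\to\R^2$ satisfy, for some integer $\ell\neq0$,
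\begin{equation}\label{eq:dehn}
\tf(z+(j,k))=\tf(z)+(j+\ell k,\,k)\quad\text{for all } (j,k)\in\Z^2,
\qquad\text{and}\qquad
\ell\,\frac{\partial (p_1\circ\tf)}{\partial y}>0.
\end{equation}
An iterate $f^n$ satisfies the \emph{topological twist condition} if $p_1\circ\tf^n$ is injective on each vertical line.

\item[(3)] The \emph{vertical rotation set} $\rho_V(\tf)$ is the set of all limits of sequences
\[
\frac{p_2(\tf^{n_i}(z_i))-p_2(z_i)}{n_i},\qquad z_i\in\R^2,\quad n_i\to+\infty.
\]
One gets the same set from the map induced by $\tf$ on the cylinder $(\R/\Z)\times\R$.

\item[(4)] The map $f$ is \emph{non-wandering} if each nonempty open set $B\subset\T^2$ meets $f^{-n}(B)$ for some $n\ge1$. By Poincar\'e recurrence, this holds whenever $f$ preserves a probability measure with full support, for instance area.

\item[(5)] A \emph{foliation by graphs} is a $C^0$ foliation of $\T^2$ in which every leaf is the projection of the graph of a continuous $1$-periodic function $\R\to\R$. It is \emph{invariant} if $f$ maps leaves onto leaves. It is \emph{Lipschitz} if there is $\kappa>0$ such that, whenever $\Graph(\phi)$ and $\Graph(\psi)$ are lifts of leaves,
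\[
|\phi(x)-\psi(x)|\le\kappa\,|\phi(x')-\psi(x')|\quad\text{for all }x,x'\in\R.
\]
\end{description}

\subsection{Main results}

The first statement is Theorem A of \cite{AZLA}, with area preservation weakened to the non-wandering property. It includes the normal form obtained there.

\begin{main}\label{thm:A}
Let $f\in\Tw$ be non-wandering, and let $\tf$ be a lift with $\rho_V(\tf)=\{\alpha\}$, $\alpha\notin\Q$. Then $f$ has exactly one invariant foliation by graphs, $\mathcal F_G$. Its leaves lift to the graphs of functions $\phi_r$, $r\in\R$, which are $K$-Lipschitz for a constant $K=K(f)$. They can be labelled so that $\Psi(x,r):=(x,\phi_r(x))$ is a homeomorphism of $\R^2$ commuting with integer translations, and so that the conjugated map has the form
\begin{equation}\label{eq:normal}
\Psi^{-1}\circ\tf\circ\Psi(x,r)=(g_r(x),\,r+\alpha).
\end{equation}
\end{main}

\begin{remark}
The remark following Theorem A in \cite{AZLA} extends that theorem to invariant probability measures of full support which vanish on rectifiable curves, and leaves the non-wandering case open. Theorem~\ref{thm:A} covers both.
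\end{remark}

The other two main results of \cite{AZLA} follow quickly.

\begin{cor}\label{cor:B}
If $f$ is as in Theorem~\ref{thm:A}, then $f^n$ satisfies the topological twist condition for every integer $n\neq0$.
\end{cor}

\begin{main}\label{thm:C}
Let $f$ be as in Theorem~\ref{thm:A}. If $f$ preserves area and $\mathcal F_G$ is Lipschitz, then $f$ is minimal.
\end{main}

We do not address whether the Lipschitz hypothesis can be dropped from Theorem~\ref{thm:C}. Without the twist condition, Liu \cite{Liu} has constructed non-minimal area-preserving homeomorphisms in each Dehn twist class, with any prescribed irrational vertical rotation number.

Several of our ingredients have precedents, although everything we need is proved below. The Lipschitz estimate in Lemma~\ref{lem:cone} is Birkhoff's. Lemma~\ref{lem:T}(3) is a version of the backward invariance of the vertically accessible points of a Birkhoff attractor \cite{Birkhoff,LeCalvez}. Iterating a graph and discarding its folds is an idea found in Katznelson--Ornstein \cite{KO} and, in variational form, in Bernard's theory of pseudographs \cite{Bernard}. Proposition~\ref{prop:dev} applies the classical estimate for the rotation number of a circle map to our operator. The family $A_r$ of Section~\ref{sec:graphs} is modelled on J\"ager's construction \cite{Jager}. Corr\^ea and Kocsard \cite{CK} use the shear of the Dehn twist to separate circloids, and Lemma~\ref{lem:shear} is an elementary counterpart for graphs. The area comparison in Lemma~\ref{lem:width} comes from \cite{AZLA}, where it serves to prove distality. The contribution of this note is to build the equivariant family out of iterated envelopes, so that it consists of graphs by construction and recurrence only has to make it invariant.

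Section 2 introduces the envelope operator. The three results are proved in Section 3, where the decisive step is Proposition~\ref{prop:inv}.

\section{Preliminaries and additional results}

Fix $f\in\Tw$ and a lift $\tf$. Conjugation by $(x,y)\mapsto(-x,y)$ reverses the sign of $\ell$ and affects none of our statements, so we assume $\ell>0$. By \eqref{eq:dehn}, the derivative $D\tf$ and the vertical displacement $p_2\circ\tf-p_2$ are $\Z^2$-periodic, hence bounded.

\subsection{Images of vertical lines}

\begin{lemma}\label{lem:cone}
There is a constant $K=K(f)>0$ with the following properties.
\begin{enumerate}
\item[$(1)$] For each vertical line $V$, the curves $\tf(V)$ and $\tf^{-1}(V)$ are graphs of $K$-Lipschitz functions on $\R$. As $z$ moves up $V$, the point $\tf(z)$ moves to the right and $\tf^{-1}(z)$ moves to the left.
\item[$(2)$] Let $A$ be a lower set. If $(x,y)\in\tf(A)$ and $x'\le x$, then $\tf(A)$ contains a point $(x',y')$ with $y'\ge y-K|x-x'|$. The same holds for $\tf^{-1}(A)$ and $x'\ge x$.
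\end{enumerate}
\end{lemma}

\begin{proof}
Write $D\tf=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. By \eqref{eq:dehn}, $b>0$ and $f$ preserves orientation. This matrix sends $(0,1)$ to $(b,d)$, and its inverse sends $(0,1)$ to a positive multiple of $(-b,a)$. So (1) holds with $K:=1+\max_{\R^2}\,(|a|+|d|)/b$; the curves project onto all of $\R$ by \eqref{eq:dehn}. For (2), follow the image of the downward vertical ray issuing from the preimage of $(x,y)$. This ray lies in $A$.
\end{proof}

\subsection{The envelope operator}

Let $\mathcal S$ be the set of upper semicontinuous $1$-periodic functions $u:\R\to\R$ such that
\begin{equation}\label{eq:oneside}
u(x')\ge u(x)-K(x-x')\quad\text{whenever }x'\le x.
\end{equation}
Constant functions belong to $\mathcal S$, and periodicity gives $\sup u-\inf u\le K$ for all $u\in\mathcal S$.

For $u\in\mathcal S$, the set $\tf(H(u))$ is closed, invariant under translation by $(1,0)$, and lies between two half-planes of the form $\{y\le\text{constant}\}$. Its upper envelope
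\[
Tu(x):=\max\{y:(x,y)\in\tf(H(u))\}
\]
is therefore a well-defined, upper semicontinuous, $1$-periodic function.

\begin{lemma}\label{lem:T}
Let $u,v\in\mathcal S$ and $p\in\Z$. Then:
\begin{enumerate}
\item[$(1)$] $Tu\in\mathcal S$ and $\tf(H(u))\subset H(Tu)$;
\item[$(2)$] $T(u+p)=Tu+p$, and $u\le v$ implies $Tu\le Tv$;
\item[$(3)$] $\Graph(Tu)\subset\tf(\Graph(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cone}(2) shows that $Tu$ satisfies \eqref{eq:oneside}. The rest of (1) and (2) follows from the definition and \eqref{eq:dehn}.

For (3), fix $x$ and put $(x_t,y_t):=\tf^{-1}(x,Tu(x)+t)$ for $t\ge0$. By the definition of $Tu$, this point belongs to $H(u)$ when $t=0$ and does not when $t>0$. For $t>0$ we have $x_t<x_0$ by Lemma~\ref{lem:cone}(1), so
\[
y_t>u(x_t)\ge u(x_0)-K(x_0-x_t).
\]
Letting $t\to0$ gives $y_0\ge u(x_0)$. Hence $y_0=u(x_0)$.
\end{proof}

\section{Proofs}

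\subsection{Proof of Theorem~\ref{thm:A}}

\emph{Sketch of the proof.} The iterates of the zero function under $T$ grow at speed $\alpha$, and monotonicity bounds their deviation from that speed. From them we build lower sets $A_r$ with $\tf(A_r)\subset A_{r+\alpha}$. Recurrence forces equality, so the boundaries of these sets are Lipschitz graphs permuted by $\tf$. The Dehn twist keeps the graphs apart and gives uniqueness, and recurrence excludes gaps between them.

\subsubsection{Bounded deviations}

Put $u_n:=T^n0$ for $n\ge0$. The next result uses only that $\rho_V(\tf)=\{\alpha\}$.

\begin{proposition}\label{prop:dev}
For all $n\ge0$ and $z\in\R^2$,
\[
u_n\le n\alpha+K+1\qquad\text{and}\qquad \bigl|p_2(\tf^n(z))-p_2(z)-n\alpha\bigr|\le K+2.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:T}(3), $(0,u_n(0))$ is the image under $\tf^n$ of a point of height $0$. So the bounded sequence $u_n(0)/n$ accumulates only on $\rho_V(\tf)$, that is, it converges to $\alpha$.

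Fix $n\ge1$ and let $p:=\lfloor n\alpha\rfloor+1$. If $u_n\ge p$ everywhere, then Lemma~\ref{lem:T}(2) gives $u_{kn}\ge kp$ for all $k\ge1$. This yields $n\alpha\ge p$, which is false. Thus $\inf u_n<p\le n\alpha+1$, and $\sup u_n\le n\alpha+K+1$.

In the second estimate we may assume by periodicity that $-1<p_2(z)\le0$. Then $\tf^n(z)\in H(u_n)$ by Lemma~\ref{lem:T}(1), so $p_2(\tf^n(z))-p_2(z)-n\alpha\le K+2$. For the lower bound, apply this to the map $z\mapsto-\tf(-z)$. It satisfies \eqref{eq:dehn} with the same $\ell$, has the same constant $K$, and has vertical rotation set $\{-\alpha\}$.
\end{proof}

\subsubsection{An invariant family of Lipschitz graphs}\label{sec:graphs}

Define
\[
h(z):=\inf\bigl\{n\alpha+p\ :\ n\ge0,\ p\in\Z,\ z\in\Int H(u_n+p)\bigr\}.
\]
For all $z\in\R^2$ and $(j,k)\in\Z^2$ we have
\begin{gather}
p_2(z)-K-1\le h(z)\le p_2(z)+1,\label{eq:h1}\\
h(z+(j,k))=h(z)+k,\qquad h(\tf(z))\le h(z)+\alpha.\label{eq:h2}
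\end{gather}
In \eqref{eq:h1}, the lower bound comes from Proposition~\ref{prop:dev}, and the upper bound from taking $n=0$. In \eqref{eq:h2}, the equality is immediate, and the inequality holds because $\tf$ maps $\Int H(u_n+p)$ into $\Int H(u_{n+1}+p)$.

For $r\in\R$ put
\[
U_r:=\{h<r\}=\bigcup_{n\alpha+p<r}\Int H(u_n+p)\qquad\text{and}\qquad A_r:=\overline{U_r}.
\]
Both are lower sets, and $U_r$ is open.

\begin{proposition}\label{prop:inv}
$\tf(A_r)=A_{r+\alpha}$ for every $r\in\R$.
\end{proposition}

\begin{proof}
By \eqref{eq:h2}, $\tf(A_r)\subset A_{r+\alpha}$, and the function $\delta:=h+\alpha-h\circ\tf$ is nonnegative and $\Z^2$-periodic. By \eqref{eq:h1} and Proposition~\ref{prop:dev}, for all $z$ and all $n\ge1$,
\begin{equation}\label{eq:sum}
\sum_{i=0}^{n-1}\delta(\tf^i(z))=h(z)+n\alpha-h(\tf^n(z))\le2K+4.
\end{equation}

Suppose that $\tf(A_r)\ne A_{r+\alpha}$. Then the closed set $\tf(A_r)$ does not contain $U_{r+\alpha}$. Hence, for some $\varepsilon>0$, the open set $\tf^{-1}(U_{r+\alpha-\varepsilon})\setminus A_r$ is nonempty. On it we have $h\ge r$ and $h\circ\tf<r+\alpha-\varepsilon$, so $\delta>\varepsilon$.

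Let $B_1\subset\T^2$ be the projection of this open set. Since $f$ is non-wandering, we can define inductively nonempty open sets $B_{N+1}:=B_N\cap f^{-n_N}(B_N)$ with $n_N\ge1$. The forward orbit of a point of $B_N$ visits $B_1$ at least $N$ times. For $N\varepsilon>2K+4$ this contradicts \eqref{eq:sum}.
\end{proof}

\begin{corollary}\label{cor:graphs}
$A_r=H(\phi_r)$ for a $1$-periodic $K$-Lipschitz function $\phi_r$. Writing $\Gamma_r:=\Graph(\phi_r)$, we have
\[
\tf(\Gamma_r)=\Gamma_{r+\alpha},\qquad \phi_{r+1}=\phi_r+1,\qquad \phi_r\le\phi_s\ \text{ for }r\le s.
\]
\end{corollary}

\begin{proof}
As $A_r$ is a closed lower set, \eqref{eq:h1} and \eqref{eq:h2} show that $A_r=H(\phi_r)$ for a real $1$-periodic function $\phi_r$, and that $\phi_{r+1}=\phi_r+1$. Monotonicity in $r$ is clear. Since $A_r=\tf(A_{r-\alpha})=\tf^{-1}(A_{r+\alpha})$, the two halves of Lemma~\ref{lem:cone}(2) give $\phi_r(x')\ge\phi_r(x)-K|x-x'|$ for all $x,x'$. So $\phi_r$ is $K$-Lipschitz. In particular $\Gamma_r=\partial A_r$, whence $\tf(\Gamma_r)=\Gamma_{r+\alpha}$.
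\end{proof}

\subsubsection{Conclusion of the proof of Theorem~\ref{thm:A}}

Suppose that $\psi$ is continuous and $1$-periodic, and that $\tf^n(\Graph(\psi))$ is again a graph. Then $G(x):=p_1(\tf^n(x,\psi(x)))$ is continuous and injective, and $G(x+1)=G(x)+1$. So $G$ is an increasing homeomorphism of $\R$, and
\begin{equation}\label{eq:circle}
|G(x)-G(x')|\le|x-x'|+1\quad\text{for all }x,x'\in\R.
\end{equation}
This applies to the maps $g_r^n(x):=p_1(\tf^n(x,\phi_r(x)))$, $n\ge0$. We write $g_r:=g_r^1$. These maps satisfy
\begin{equation}\label{eq:g}
g_r^{n+k}=g^n_{r+k\alpha}\circ g_r^k,\qquad
g^n_{r+1}=g^n_r+n\ell,\qquad
g^n_r\le g^n_s\ \text{ for }r\le s.
\end{equation}
The two identities follow from Corollary~\ref{cor:graphs} and \eqref{eq:dehn}. The inequality follows from the twist condition when $n=1$, and then by composing increasing maps.

\begin{lemma}\label{lem:shear}
If $r<s$, then for all $x,x'\in\R$ the sequence $\bigl(g_s^n(x')-g_r^n(x)\bigr)_{n\ge0}$ is unbounded.
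\end{lemma}

\begin{proof}
For real numbers $r$ and $s$, write $r\sim s$ if this sequence is bounded. By \eqref{eq:circle}, the choice of $x$ and $x'$ does not matter, so $\sim$ is an equivalence relation. The three properties in \eqref{eq:g} show, in turn, that $r\sim s$ is equivalent to $r+\alpha\sim s+\alpha$, that it is equivalent to $r+1\sim s+1$, and that the classes are intervals.

Suppose that $r\sim s$ with $r<s$. As $\alpha$ is irrational, there is $\theta\in\Z\alpha+\Z$ with $0<\theta<s-r$. Then $r\sim r+\theta$, and translating gives $r\sim r+\theta\sim r+2\theta\sim\cdots$. The class of $r$ is an interval, so it contains $r+1$. This is impossible, since $g^n_{r+1}-g^n_r=n\ell$.
\end{proof}

Three short steps remain.

\medskip

\emph{Part 1. The graphs are pairwise disjoint.} If $r<s$ and $\phi_r(x)=\phi_s(x)$, then $g_r^n(x)=g_s^n(x)$ for all $n$, contrary to Lemma~\ref{lem:shear}. So $r\mapsto\phi_r(x)$ is strictly increasing for each $x$.

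\medskip

\emph{Part 2. The graphs form a foliation.} Consider the open sets
\[
W_r:=\Int\Bigl(\bigcap_{s>r}A_s\setminus\bigcup_{s<r}A_s\Bigr),\qquad r\in\R.
\]
They are pairwise disjoint, and they satisfy $\tf(W_r)=W_{r+\alpha}$ and $W_r+(j,k)=W_{r+k}$ for $(j,k)\in\Z^2$. Since $\alpha\notin\Q$, the projection of $W_r$ to $\T^2$ is disjoint from all its other iterates. As $f$ is non-wandering, $W_r=\emptyset$.

On the other hand, $W_r$ contains the open region between the graphs of the $K$-Lipschitz functions $\sup_{s<r}\phi_s$ and $\inf_{s>r}\phi_s$. These two functions therefore coincide, and $r\mapsto\phi_r(x)$ is continuous for each $x$. With Part 1 and Corollary~\ref{cor:graphs}, this shows that $\Psi(x,r)=(x,\phi_r(x))$ is a continuous bijection of $\R^2$ commuting with integer translations. It descends to a continuous bijection of the compact torus, so it is a homeomorphism, and it satisfies \eqref{eq:normal}. The curves $\Gamma_r$ thus project to an invariant foliation $\mathcal F_G$ by $K$-Lipschitz graphs.

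\medskip

\emph{Part 3. The foliation is unique.} Let $\Gamma$ be a lift of a leaf of any invariant foliation by graphs. Every $\tf^n(\Gamma)$ is a graph, so \eqref{eq:circle} applies to $\Gamma$. If $\Gamma$ contained points $(x,\phi_r(x))$ and $(x',\phi_s(x'))$ with $r<s$, we would get $|g_s^n(x')-g_r^n(x)|\le|x-x'|+1$ for all $n$, contrary to Lemma~\ref{lem:shear}. So $\Gamma$ is contained in a single $\Gamma_r$, and hence equals it. Theorem~\ref{thm:A} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:B}}

The map $r\mapsto(x,\phi_r(x))$ parametrizes the vertical line through $(x,0)$ upwards. By the twist condition, $r\mapsto g_r(x)$ is strictly increasing. By composition, so is $r\mapsto g_r^n(x)$ for each $n\ge1$. Thus $\tf^n(V)\cap V'$ has at most one point for any vertical lines $V$ and $V'$. Applying $\tf^{-n}$, the same is true of $V\cap\tf^{-n}(V')$. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

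\emph{Sketch of the proof.} Area preservation prevents arcs of leaves from shrinking much. By Lemma~\ref{lem:shear}, a small box is then stretched into a band of definite width that winds around the torus. Such a band cannot avoid a nonempty closed invariant set.

\begin{lemma}\label{lem:width}
Under the hypotheses of Theorem~\ref{thm:C}, $g_r^n(b)-g_r^n(a)\ge(b-a)/\kappa^2$ for all $a<b$, $r\in\R$ and $n\ge0$.
\end{lemma}

\begin{proof}
Take $s>r$, and let $m>0$ be the area of the annulus bounded by the projections of $\Gamma_r$ and $\Gamma_s$ to the cylinder. The annulus corresponding to $\Gamma_{r+n\alpha}$ and $\Gamma_{s+n\alpha}$ also has area $m$. Since $\mathcal F_G$ is Lipschitz, all vertical sections of both annuli have length between $m/\kappa$ and $\kappa m$. By \eqref{eq:g}, $\tf^n$ maps $\Psi([a,b]\times[r,s])$ into
\[
\Psi\bigl([g_r^n(a),g_s^n(b)]\times[r+n\alpha,s+n\alpha]\bigr).
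\]
Comparing areas gives $(b-a)\,m/\kappa\le\bigl(g_s^n(b)-g_r^n(a)\bigr)\,\kappa m$. Divide by $\kappa m$ and let $s\to r$.
\end{proof}

Consider a nonempty closed $f$-invariant subset of $\T^2$, and let $M$ be the image of its lift under $\Psi^{-1}$. Then $M$ is closed, and it is invariant under $\Z^2$ and under the map \eqref{eq:normal}. The set $p_2(M)$ is closed and invariant under $\Z\alpha+\Z$, so $p_2(M)=\R$.

Suppose that $M\ne\R^2$. Then $M$ misses a box $[a,b]\times J$, with $a<b$ and $J$ a nonempty open interval. Cover $[0,1]$ by finitely many closed intervals $I$ of length $\lambda:=(b-a)/\kappa^2$. The sets
\[
E_I:=\{t\in\R: M\cap(I\times\{t\})\ne\emptyset\}
\]
are closed and $\Z$-invariant, and they cover $\R$. As there are finitely many, one of them, say the one for $I=[c,c+\lambda]$, contains an open interval. Choose $r<s$ in $J$ with $s-r$ smaller than the length of that interval. Since $\alpha\notin\Q$, we have $[r,s]+n\alpha\subset E_I$ for infinitely many $n\ge0$.

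By Lemma~\ref{lem:shear} and \eqref{eq:g}, there is $k$ with $g_s^k(a)\ge g_r^k(a)+1$. This persists for all $n\ge k$, because
\[
g_s^n(a)=g^{n-k}_{s+k\alpha}\bigl(g_s^k(a)\bigr)\ge g^{n-k}_{r+k\alpha}\bigl(g_r^k(a)+1\bigr)=g_r^n(a)+1.
\]
Fix $n\ge k$ with $[r,s]+n\alpha\subset E_I$. By the intermediate value theorem, there are $t\in[r,s]$ and $j\in\Z$ with $g_t^n(a)=c+j$. By Lemma~\ref{lem:width}, the $n$-th image of $[a,b]\times\{t\}$ under the map \eqref{eq:normal} contains $(I+j)\times\{t+n\alpha\}$. This segment meets $M$, since $t+n\alpha\in E_I$. By invariance, $[a,b]\times\{t\}$ meets $M$, a contradiction. Hence $M=\R^2$, and $f$ is minimal. \qed

\end{document}
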